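\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim1}{Claim 1}
\newtheorem*{claim2}{Claim 2}
\newtheorem*{claim3}{Claim 3}

\newcommand{\RP}{\mathbb{RP}^{3}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wti}{\widetilde}

\begin{document}

\title[The classification of virtually symplectic fibered $4$-manifolds]
{The classification of virtually symplectic\\ fibered $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which closed oriented $4$-manifolds that fiber over a manifold of smaller positive dimension have a symplectic finite cover. This completes the work of Baykur--Friedl, Li--Ni and Ni.
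\end{abstract}

\maketitle

\section*{Introduction}

A closed oriented $4$-manifold $X$ is \emph{fibered} if there is a smooth bundle $A\hookrightarrow X\to B$ with $A$ and $B$ orientable and of positive dimension. It is \emph{virtually symplectic} if one of its finite covers carries a symplectic form. Baykur and Friedl \cite{BF} began the study of the following problem:
\begin{enumerate}
\item[\textbf{Q:}] Which fibered $4$-manifolds are virtually symplectic?
\end{enumerate}

When $B$ is a surface, they derived the answer from \cite{Th76,Ge92,Wal05}. When $B$ is a $3$-manifold, they gave an answer unless $B$ is a virtually fibered graph manifold, and in that case they treated $B=S^1\times\Sigma$. Their results for $B=S^1$ were extended by Li and Ni \cite{LN14}, who settled the case where $A$ is virtually fibered, and by Ni \cite{Ni17}, who settled the case where $A$ is reducible. To our knowledge two families have remained open: $S^1$-bundles over virtually fibered graph manifolds, and mapping tori of infinite order diffeomorphisms of aspherical $3$-manifolds that are not virtually fibered. We settle both, and so answer \textbf{Q} in full.

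A \emph{multitwist} of a surface is a product of non-zero powers of Dehn twists along disjoint, pairwise non-isotopic, homotopically non-trivial curves. We call it \emph{definite} if all exponents have the same sign; the identity counts as definite. An $S^1$-bundle over a $3$-manifold $N$ is \emph{exceptional} if
\begin{itemize}
\item $N$ is the mapping torus of an Anosov map of $T^2$, or of a definite multitwist of a closed surface other than $T^2$, and
\item its rational Euler class is Poincar\'e dual to a non-zero multiple of $f=[\{z\}\times S^1]$, where $z$ is a fixed point outside the twisting annuli.
\end{itemize}

\begin{theoremA}
A fibered $4$-manifold is virtually symplectic if and only if it is not finitely covered by any of the following:
\begin{itemize}
\item[(1)] an $S^1$-bundle over a $3$-manifold that is not virtually fibered;
\item[(2)] an exceptional $S^1$-bundle;
\item[(3)] a mapping torus of $T^3$ whose monodromy has no root of unity as an eigenvalue on $H_1(T^3)$;
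\item[(4)] a mapping torus of a reducible $3$-manifold other than $S^1\times S^2$ and $\RP\#\RP$.
\end{itemize}
\end{theoremA}

The new cases are contained in the next theorem, which is phrased in terms of the given bundle.

\begin{theoremB}
Let $A\hookrightarrow X\to B$ be a fiber bundle with $\dim X=4$.
\begin{itemize}
\item[(1)] Suppose that $B$ is a $3$-manifold. Then $X$ is virtually symplectic if and only if $B$ is virtually fibered and no pull-back of the bundle to a finite cover of $B$ is exceptional.
\item[(2)] Suppose that $A$ is an irreducible $3$-manifold that is not Seifert fibered. Then $X$ is virtually symplectic if and only if $A$ is virtually fibered or the monodromy has infinite order in the mapping class group of $A$.
\end{itemize}
\end{theoremB}

\begin{remark}
\textbf{(1)} Theorem B\,(1) answers the question at the end of \cite[Section 1]{BF}, which asks for virtually fibered graph manifolds other than $S^1\times\Sigma$ carrying an $S^1$-bundle that is not virtually symplectic.\\
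\textbf{(2)} Seifert fibered manifolds have to be excluded from Theorem B\,(2). An exceptional bundle coming from a non-trivial multitwist is the mapping torus of an infinite order diffeomorphism of a Seifert fibered space. Seifert fibered $A$ are covered by Theorem A.\\
\textbf{(3)} Our main construction solves a $4$-dimensional analogue of the Buyalo--Kobel'ski\u{\i}--Neumann equation. The idea of solving such an equation in a finite cover, by mixing a class with its negative, comes from the theory of virtual fibering of graph manifolds \cite{Ne97,WY97,BS05}. For pseudo-Anosov monodromies we combine it with Agol's virtual fibering theorem.\\
\textbf{(4)} We do not decide which mapping tori are themselves symplectic, a question raised in \cite{LN14}.
\end{remark}

\noindent\textit{Conventions.} Manifolds are smooth, compact and oriented. They are connected and closed unless the context says otherwise. Homology and cohomology have rational coefficients unless others are shown, and a surface in a $3$-manifold is identified with its dual class in $H^1$. Such a class is \emph{fibered} if a non-zero multiple of it is induced by a fibration over $S^1$. Seifert fibered spaces and torus bundles count as graph manifolds.

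\section{Fibering over a $3$-manifold}

This section is devoted to part (1) of Theorem B, which we restate.

\begin{theorem}\label{thm:circle}
Let $X$ be an $S^1$-bundle over a $3$-manifold $N$.
\begin{itemize}
\item[(A)] If $N$ is virtually fibered and no pull-back of $X$ to a finite cover of $N$ is exceptional, then $X$ is virtually symplectic.
\item[(B)] In all other cases $X$ is not virtually symplectic.
\end{itemize}
\end{theorem}

\subsection{Symplectic $S^1$-bundles and averages}

Let $q\colon \wti M\to M$ be a finite cover of $3$-manifolds and let $\alpha\in H^1(\wti M)$. The \emph{average} of $\alpha$ is $\bar\alpha=q_!\alpha/\deg q\in H^1(M)$, where $q_!$ is the transfer. For $\gamma\in H_1(M)$ we put
\[\gamma(\alpha)=\langle\bar\alpha,\gamma\rangle .\]
The average is unchanged when $\alpha$ is pulled back to a further cover. We use one symbol for a class and its pull-backs, and we add classes defined on different covers by passing to a common cover.

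\begin{theorem}[Friedl--Vidussi \cite{FV11,FV12,FV13}]\label{thm:FV}
An $S^1$-bundle over $N$ with Euler class $e$ is symplectic if and only if there is a fibered class $\alpha\in H^1(N)$ with $\alpha\cup e=0$.
\end{theorem}

A finite cover of such a bundle is an $S^1$-bundle over a finite cover of $N$, and its Euler class is a non-zero rational multiple of the pull-back of $e$. With $\gamma=PD(e)$ we obtain:
\begin{equation}\label{eq:crit}
\parbox{0.8\textwidth}{$X$ is virtually symplectic if and only if some finite cover of $N$ has a fibered class $\alpha$ with $\gamma(\alpha)=0$.}
\end{equation}

\subsection{The Thurston norm and virtual fibering}\label{sec:norm}

Let $M$ be an aspherical $3$-manifold whose boundary is empty or a union of incompressible tori. We recall some facts from \cite{Th86,Ga83}. The Thurston norm $\|\cdot\|$ on $H^1(M)$ is the maximum of finitely many rational linear forms $\ell$, and pull-back to a finite cover multiplies it by the degree. We call the top-dimensional sets $\{\|\cdot\|=\ell\}$ the \emph{cones} of $M$; they are closed. The fibered classes are the non-zero interior points of certain cones, the \emph{fibered cones}. In particular, being fibered is an open condition. It is also unaffected by pull-back.

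If all JSJ pieces of $M$ are products $\Sigma\times S^1$ with $\chi(\Sigma)<0$, then a class is fibered if and only if it is non-zero on the Seifert fiber of every piece \cite[Theorem 4.2]{EN85}. If such an $M$ fibers, its fibered classes are therefore dense.

\begin{theorem}[Agol, Liu, Przytycki--Wise, Wise]\label{thm:agol}
Let $M$ be as above, and not a closed graph manifold.
\begin{enumerate}
\item Every non-trivial element of $\pi_1(M)$ has a power that lifts to a loop which is non-zero in the rational homology of some finite cover.
\item Every non-zero class in $H^1(M)$ pulls back into a fibered cone of some finite cover.
\item If $M$ is not a graph manifold, it has finite covers with arbitrarily many cones.
\end{enumerate}
\end{theorem}

Here $\pi_1(M)$ is virtually RFRS by \cite{Ag13,Li13,PW14b,PW18,Wi21}, as explained in \cite[Section 1]{FK14}. This gives (1) directly, and (2) by \cite[Theorem 5.1]{Ag08}. Part (3) follows from \cite[Proposition 8.12]{AFW12}.

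\subsection{Hyperplanes that cross a fibered cone}

The next lemma uses separability in the way that Friedl and Vidussi do for their vanishing theorem \cite{FV13}.

\begin{lemma}\label{lem:graph}
Let $N$ be a closed aspherical $3$-manifold and $\gamma\in H_1(N)$. Suppose that $\gamma$ is non-zero on some non-fibered class of a finite cover of $N$. Then some finite cover of $N$ has a connected embedded surface $S$ and a primitive integral class $\alpha$ with
\begin{equation}\label{eq:pair}
\alpha|_S=0,\qquad \gamma(\alpha)=0,\qquad \gamma(S)\neq0 .
\end{equation}
The hypothesis holds whenever $\gamma\neq0$ and $N$ is not a graph manifold.
\end{lemma}

\begin{proof}
We may assume that the non-fibered class lives on $N$ and is represented by an incompressible surface. Choose a component $S_0$ with $\gamma(S_0)\ne0$. It is non-separating. It is not a fiber, since otherwise the remaining components would be parallel to it and the class would be fibered. Let $K$ be $N$ cut along $S_0$. As $K$ is not a product, $\pi_1(S_0)$ is a proper subgroup of $\pi_1(K)$ \cite[Chapter 10]{He76}.

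The subgroup $\pi_1(S_0)$ is separable in $\pi_1(N)$ by \cite[Theorem 1.1]{PW14a}. So in some finite quotient of $\pi_1(N)$ its image is strictly smaller than that of $\pi_1(K)$. In the corresponding regular cover, the graph $\Theta$ dual to the preimage of $S_0$ has more edges than vertices. Hence $b_1(\Theta)\ge2$. Let $\alpha$ be a primitive class from $H^1(\Theta;\Z)$ with $\gamma(\alpha)=0$, and let $S$ be any component of the preimage of $S_0$. These satisfy \eqref{eq:pair}.

If $\gamma\neq0$ and all non-fibered classes of a cover lie in the hyperplane $\ker\gamma$, then that cover has at most two cones. The last assertion thus follows from Theorem \ref{thm:agol}\,(3).
\end{proof}

In Section \ref{sec:circle} we will need the following proposition for manifolds with boundary. So let $M$ be as in Section \ref{sec:norm}, with a slope $\mu$ chosen on each boundary torus. For a finite cover $M'$, let $H(M')\subset H^1(M')$ consist of the classes that vanish on all lifts of these slopes. If $M$ is closed, then $H(M')=H^1(M')$.

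\begin{proposition}\label{prop:cross}
Let $\gamma\in H_1(M)$. Suppose that \eqref{eq:pair} holds for a connected properly embedded surface $S$ and a primitive integral class $\alpha$, both in $H(M)$. Suppose also that every finite cover of $M$ satisfies the conclusion of Theorem \ref{thm:agol}\,(2). Then each finite cover of $M$ has a finite cover $M'$ with the following data:
\begin{enumerate}
\item a convex cone $C\subset H(M')$ and a point $\alpha_0$, interior to $C$ in $H(M')$, with $\gamma(\alpha_0)=0$;
\item a class $\beta$ on a finite cover of $M'$ such that $\xi+\eps\beta$ is fibered for all $\xi\in C$ and all rational $\eps>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The main step is to find a finite cover $M_1$ and $\alpha^\pm\in H(M_1)$ with
\begin{equation}\label{eq:additive}
\gamma(\alpha^+)>0>\gamma(\alpha^-),\qquad \|\alpha^++\alpha^-\|=\|\alpha^+\|+\|\alpha^-\| .
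\end{equation}
Call a surface \emph{taut} if it is norm-minimizing and incompressible, has no sphere or disk components, and meets each boundary torus in coherently oriented essential curves. Every integral class has a taut representative. If the class lies in $H$, then the boundary curves have slope $\mu$, so every component lies in $H$. Any union of components of a norm-minimizing surface is norm-minimizing.

Let $Q$ be a taut surface representing $\alpha$. If $\gamma$ is non-zero on some component of $Q$, then it takes both signs on the components, and \eqref{eq:additive} holds in $M$. So assume that $\gamma$ vanishes on every component of $Q$.

Let $M_1$ be the $2m$-fold cyclic cover defined by $\alpha$. Let $P$ be the union of the $0$-th and the $m$-th lift of $Q$. It is taut, and it splits $M_1$ into two halves $W_1$ and $W_2$. Since $\alpha|_S=0$, the surface $S$ lifts to the infinite cyclic cover. For large $m$ there are therefore lifts $S_i\subset W_i\setminus P$ of $S$, $i=1,2$. Choose an integer $K$ so large that the norm is affine on the ray $\{k[P]+[S_1]-[S_2]: k\geq K\}$. Its slope there is $\|P\|$. Let $R$ be a taut surface representing $K[P]+[S_1]-[S_2]$.

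We now use a cut-and-paste argument familiar from sutured manifold theory; compare \cite{Ga83,FK14}. After an isotopy, $R$ and $P$ have disjoint boundaries and meet in circles that are essential in both. The oriented sum $R_k$ of $R$ with $k$ parallel copies of $P$ then has no sphere or disk components. Its Euler characteristic is $\chi(R)+k\chi(P)$, so it is norm-minimizing.

The class of $R$ restricts to zero on $P$. So there is a locally constant function $h\colon P\setminus R\to\Z$ that jumps by one across $R\cap P$, in the direction of the coorientation of $R$. Take a collar $P\times[0,k+1]$ in which $R$ is a product and the copies of $P$ lie at heights $1,\dots,k$. In this collar $R_k$ is, up to smoothing, the union of the frontiers of the sets
\[\{(y,u): h(y)+\lfloor u\rfloor\ge j\},\qquad j\in\Z .\]
For large $k$ there is a $j$ with $1\le j-h\le k$ everywhere. The corresponding frontier is a union of components of $R_k$, and it is isotopic to $P$. After an isotopy we thus have $R_k=P\sqcup R^1\sqcup R^2$ with $R^i\subset W_i$. The class
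\[[R^1]-[S_1]=(K+k-1)[P]-[R^2]-[S_2]\]
vanishes on both $W_2$ and $W_1$. By Mayer--Vietoris it is a combination of components of $P$, and $\gamma$ vanishes on these. Hence $\gamma(R^1)=\gamma(S)/2m=-\gamma(R^2)$. So $[R^1]$ and $[R^2]$, in some order, satisfy \eqref{eq:additive}.

Let $M'$ be any finite cover of $M_1$. Then \eqref{eq:additive} holds on $M'$. Consider the restriction of the norm to $H(M')$, and let $C=\{\|\cdot\|=\ell\}$ be a top-dimensional cone of this restriction that contains $\alpha^++\alpha^-$. Since $\ell\le\|\cdot\|$, additivity forces $\alpha^\pm\in C$. So $\gamma$ takes both signs on the interior of $C$, and it vanishes at some interior point $\alpha_0$. As $\dim H(M')\geq 2$, we can take $\alpha_0\ne0$.

In some finite cover $\alpha_0$ lies in a fibered cone $D=\{\|\cdot\|=\ell'\}$. On the pull-back of $C$ the function $\|\cdot\|-\ell'$ is linear and non-negative, and it vanishes at an interior point. Hence $C\subset D$. Any generic interior point $\beta$ of $D$ satisfies (2).
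\end{proof}

\begin{remark}
In \cite[Section 1.4]{BF} the hyperplane $\ker\gamma$ is made to cross a top-dimensional face by arranging that there are at least three such faces. A coordinate hyperplane for the $\ell^1$-norm shows that this alone is not enough. Proposition \ref{prop:cross} supplies the step, and we do not rely on \cite[Theorem A\,(1)]{BF}.
\end{remark}

\subsection{Multitwists}

\begin{lemma}\label{lem:multi}
Let $N$ be the mapping torus of a multitwist $\varphi$ of a closed surface of genus at least two.
\begin{enumerate}
\item If $\varphi$ is definite, then no finite cover of $N$ has a fibered class $\alpha$ with $f(\alpha)=0$.
\item If $\varphi$ is not definite, then some finite cover of $N$ has a class that vanishes on the Seifert fiber of one JSJ piece but not on that of another.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of (1)]
The twisting curves cut the surface into subsurfaces $F_v$. The JSJ pieces are $F_v\times S^1$, with fibers $f_v$. Let $\mu_e$ be a twisting curve, oriented as part of $\partial F_v$, with $F_u$ on its other side. Then
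\begin{equation}\label{eq:twist}
f_u=f_v+n_e\mu_e,
\end{equation}
where $n_e$ is the exponent of the twist, up to one global sign. As $\partial F_v$ is null-homologous, every class $\alpha$ satisfies $\sum_e(\alpha(f_u)-\alpha(f_v))/n_e=0$ at every $v$. If the $n_e$ have the same sign, the maximum principle shows that $\alpha(f_v)$ does not depend on $v$. So $\alpha(f)=0$ implies that $\alpha$ is not fibered.

Every finite cover of $N$ is covered by the mapping torus of a definite multitwist that lifts a power of $\varphi$. There the lifts of $f$ are Seifert fibers, and the same argument applies.
\end{proof}

We prove (2) in Section \ref{sec:indef}, by a construction of covers that is independent of the present section.

\subsection{The proof of Theorem \ref{thm:circle}}

We use \eqref{eq:crit}, with $\gamma=PD(e)$. If $N$ is not virtually fibered, then $X$ is not virtually symplectic. Suppose that the bundle is exceptional. If $N$ is $S^1\times S^2$ or an Anosov torus bundle, then all its finite covers have $b_1=1$, so $\gamma$ vanishes on no non-zero class. In the remaining case Lemma \ref{lem:multi}\,(1) applies. This proves (B).

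For (A) we may assume that $N$ fibers, with fiber $F$, and that $\gamma\ne0$. If $F=S^2$, or if $F=T^2$ and the monodromy is Anosov, then $b_1(N)=1$ and the bundle is exceptional. Any other torus bundle has a finite cover with $b_1\ge2$ in which all non-zero classes are fibered, and we are done. So let $F$ have genus at least two. If $N$ is a graph manifold, we pass to a cyclic cover whose monodromy is a multitwist.

Suppose first that $\gamma$ is non-zero on a non-fibered class of some finite cover. All finite covers of $N$ satisfy the conclusion of Theorem \ref{thm:agol}\,(2); for graph manifolds this holds because fibered classes are dense. So Lemma \ref{lem:graph} and Proposition \ref{prop:cross} apply. For small $\eps>0$ there is a $\xi\in C$ near $\alpha_0$ with $\gamma(\xi)=-\eps\gamma(\beta)$. Then $\xi+\eps\beta$ is a fibered class on which $\gamma$ vanishes, as required.

Otherwise $N$ is a graph manifold, by Lemma \ref{lem:graph}. In every finite cover, a class that vanishes on a Seifert fiber is non-fibered and so lies in $\ker\gamma$. Thus all Seifert fibers are non-zero multiples of the transfer of $\gamma$. By Lemma \ref{lem:multi}\,(2) the multitwist is definite, and $\gamma$ is a multiple of $f$. The bundle is then exceptional, contrary to our assumption. \qed

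\section{Fibering over a surface}\label{sec:surface}

Here we need nothing new. By the results of Thurston \cite{Th76}, Geiges \cite{Ge92} and Walczak \cite{Wal05}, as assembled in \cite[Section 2]{BF}, a surface bundle over a surface is symplectic unless its fiber is a null-homologous torus and its base is not a torus. It is shown there that in the latter case the total space is an $S^1$-bundle over a $3$-manifold. So every surface bundle over a surface is symplectic or falls under Theorem \ref{thm:circle}.

\section{Fibering over the circle}\label{sec:circle}

The main result of this section is the following.

\begin{theorem}\label{thm:main}
Let $Y$ be a graph manifold that is neither Seifert fibered nor finitely covered by a torus bundle. If an orientation preserving diffeomorphism of $Y$ has infinite order in the mapping class group, then its mapping torus $X$ is virtually symplectic.
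\end{theorem}

We first show how it combines with the following known results.

\begin{theorem}[Li--Ni \cite{LN14}, Ni \cite{Ni17}]\label{thm:LN}
Let $X$ fiber over $S^1$ with fiber a $3$-manifold $Y$.
\begin{enumerate}
\item Suppose that $Y$ is finitely covered by a bundle over $S^1$ with fiber of genus $g$. If $g\ne1$, then $X$ is virtually symplectic. If $g=1$, this holds if and only if $X$ has a finite cover with $b_1\ge2$.
\item If $Y$ is reducible and is neither $S^1\times S^2$ nor $\RP\#\RP$, then $X$ is not virtually symplectic.
\end{enumerate}
\end{theorem}

Some power of the monodromy lifts to any given finite cover of $Y$. In virtual questions we may therefore replace $Y$ by a finite cover and the monodromy by a power.

\begin{proof}[Proof of Theorems A and B]
Theorem B\,(1) is Theorem \ref{thm:circle}. Let the fiber $Y$ be irreducible and not Seifert fibered. If $Y$ is virtually fibered, then Theorem \ref{thm:LN}\,(1) shows that $X$ is virtually symplectic. (For an Anosov torus bundle, the square of the monodromy is trivial on $H^1(Y)\cong\Q$, which gives a cover with $b_1=2$.) If $Y$ is not virtually fibered, it is a graph manifold by Theorem \ref{thm:agol}. Monodromies of infinite order are then handled by Theorem \ref{thm:main}. For those of finite order, $X$ is covered by $S^1\times Y$, which is not virtually symplectic by Theorem \ref{thm:circle}. This proves Theorem B\,(2).

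None of the manifolds listed in Theorem A is virtually symplectic, by Theorems \ref{thm:circle} and \ref{thm:LN}; in case (3) all finite covers have $b_1=1$. Conversely, let $X$ be fibered and not virtually symplectic. If a finite cover of $X$ is an $S^1$-bundle, then Theorem \ref{thm:circle} puts $X$ in case (1) or (2). By Section \ref{sec:surface} it remains to consider a mapping torus of a $3$-manifold $Y$.

If $Y$ is reducible, we are in case (4) by Theorem \ref{thm:LN}. If $Y$ is irreducible and not Seifert fibered, then $X$ is covered by $S^1\times Y$, by Theorem B\,(2). Otherwise we may assume that $Y$ is $S^3$, or $T^3$, or an aspherical $S^1$-bundle over a surface whose fibration is unique up to isotopy. For $S^3$ we have $X=S^1\times S^3$ by \cite{Ce68}. For $T^3$ we are in case (3) by Theorem \ref{thm:LN}\,(1). In the last case the square of the monodromy is isotopic to a bundle automorphism \cite{Wa67}, so $X$ is covered by an $S^1$-bundle.
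\end{proof}

The rest of the paper proves Theorem \ref{thm:main} and Lemma \ref{lem:multi}\,(2). Until Section \ref{sec:noPA} the monodromy may have finite order.

\subsection{Cutting along $3$-tori}\label{sec:setup}

We will use the following form of \cite[Theorem A]{WZ10}. Given finite covers of the JSJ pieces of $Y$, there is a finite regular cover of $Y$ each of whose pieces factors through the given cover of the piece below it. Together with the uniqueness of the JSJ decomposition and of the Seifert fibrations, and with the Nielsen--Thurston classification, this lets us assume the following.
\begin{itemize}
\item[(a)] The JSJ pieces are products $Y_v=\Sigma_v\times S^1$, with $\Sigma_v$ of positive genus. The dual graph $\Gamma$ has no loops and no multiple edges.
\item[(b)] The monodromy is the identity near the JSJ tori. On $Y_v$ it is an automorphism of the $S^1$-bundle $Y_v\to\Sigma_v$, covering a diffeomorphism $\varphi_v$.
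\item[(c)] The canonical reducing curves of $\varphi_v$ cut $\Sigma_v$ into invariant subsurfaces of positive genus. On each of them $\varphi_v$ is freely isotopic to the identity or to a pseudo-Anosov map. No reducing curve has the same subsurface on both sides.
\end{itemize}
For (b), note that a power of the monodromy preserves all oriented Seifert fibers, and hence acts trivially on the homology of each JSJ torus. If $\varphi_v$ has no pseudo-Anosov piece, we take it to be a multitwist, possibly involving boundary-parallel curves.

Let $M_v$ be the mapping torus of $\varphi_v$. Then $X$ is a union of principal $S^1$-bundles $\pi\colon X_v\to M_v$, with fibers $f_v$, glued along $3$-tori $T_e$ indexed by the edges of $\Gamma$. We write $dt$ for the class of the fibration over $S^1$, on $X$ and on each $M_v$.

Let $e$ join $v$ to $u$. It determines a boundary torus $\partial_eM_v$ and a boundary circle $\mu_e$ of $\Sigma_v$. The image of $f_u$ in $H_1(\partial_eM_v)$ is $b_e\mu_e$ with $b_e\neq0$. If all $\Sigma_v\times S^1$ are oriented like $Y$, then $b_e$ is the same for both ends of $e$: exchanging the ends reverses both the order of the two fibers and the orientation of the JSJ torus.

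Choose $t_e\in H_1(T_e)$ with $dt(t_e)=1$, so that $f_v,f_u,t_e$ is a basis. When all $\varphi_v$ are multitwists, we choose $t_e$ so that its images in $\partial_eM_v$ and $\partial_eM_u$ are the Seifert fibers of the adjacent JSJ pieces of $M_v$ and $M_u$. This is possible because adding a multiple of $f_u$ to $t_e$ changes the first image by a multiple of $\mu_e$ and leaves the second alone, and likewise for $f_v$.

The class $\sum_{e\ni v}(t_e\wedge f_u)/b_e\in H_2(X_v)$ projects to $\pm[\partial M_v]=0$. By the Gysin sequence it is the class of the tori lying over a unique $\gamma_v\in H_1(M_v)$:
\begin{equation}\label{eq:gamma}
\sum_{e\ni v}\frac{t_e\wedge f_u}{b_e}=\gamma_v\wedge f_v .
\end{equation}
We put $k_v=dt(\gamma_v)$.

Let $\alpha$ be a class on a finite cover of $M_v$. Let $x$ be a boundary torus of this cover \emph{over $e$}, that is, over $\partial_eM_v$. Using $H^1(x)\cong H^1(\partial_eM_v)$ we define
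\[s(x)=\alpha|_x(\mu_e),\qquad p(x)=\alpha|_x(t_e).\]
We give the tori over $e$ probabilities proportional to their degrees, and write $\E_e$ for the expectation. Thus $\E_e[s]=\bar\alpha(\mu_e)$ and $\E_e[p]=\bar\alpha(t_e)$.

A finite cover $\wti X$ of $X$ is cut by the preimages of the $T_e$ into \emph{pieces}. Each is a principal $S^1$-bundle over a finite cover of some $M_v$. For $w\in H^2(\wti X)$ and each piece, let $\alpha(w)$ be the class $c\mapsto w(c\wedge f_v)$ on its base. This is the integral along the fiber, divided by the degree with which the fiber covers $f_v$. It is linear in $w$ and commutes with pull-back. On a $3$-torus over $T_e$ we have
\begin{equation}\label{eq:coords}
w(f_u\wedge f_v)=b_es=-b_es',\qquad w(t_e\wedge f_v)=p,\qquad w(t_e\wedge f_u)=p',
\end{equation}
where $s,p$ and $s',p'$ are the boundary values of $\alpha(w)$ on the side of $v$ and of $u$.

Given a finite cover of $\Sigma_v$, some power of $\varphi_v$ has a lift that is the identity near the boundary, and that is a multitwist if $\varphi_v$ is one. We call the mapping torus of such a lift a \emph{standard cover} of $M_v$. Every finite cover of $M_v$ is covered by a standard one.

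\begin{lemma}\label{lem:split}
Let $r\geq1$. Every standard cover of $M_v$ has a standard cover in which each of its boundary tori has exactly $r$ preimages, all of the same degree. If all the $\varphi_u$ are multitwists, we can arrange in addition the following. For any rational numbers $s(x)$ with sum zero over each of these groups of $r$ tori, there is a class with these values of $s$ that has average zero and vanishes on all Seifert fibers.
\end{lemma}

\begin{proof}
Take the $r$-fold cyclic cover of the fiber surface dual to a non-separating closed curve, and a suitable power of the monodromy. For a multitwist use instead a union of non-separating curves, one in each subsurface. Then the multitwist itself lifts, and each subsurface has connected preimage.

On each such preimage $\Sigma'$ there is a class with the prescribed values on the boundary circles of the fiber and value zero on the reducing curves, because these values sum to zero. Its pull-back to $\Sigma'\times S^1$ vanishes on the JSJ tori, so it extends by zero. Add these classes and subtract the mean over the deck group $\Z/r$.
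\end{proof}

\subsection{A criterion for the existence of a symplectic form}

The following is a piecewise version of the constructions in \cite{Th76,FV12}.

\begin{proposition}\label{prop:symp}
Let $\wti X$ be a finite cover of $X$ and $w\in H^2(\wti X)$. If $\alpha(w)$ is fibered on every piece, then $\wti X$ is symplectic.
\end{proposition}

\begin{proof}
Each splitting $3$-torus $T$ has a collar $T\times(-1,1)$, with coordinate $r$ on the second factor, in which the two adjacent circle actions are by translations of $T$. A fibered class is non-zero on each boundary torus, so $w|_T$ is represented by a non-zero constant form $\xi$. Choose a constant $1$-form $\lambda$ on $T$ such that $\xi+dr\wedge\lambda$ has positive square. Represent $w$ by a closed form $\eta$ that agrees with these models near the $3$-tori. Average $\eta$ over the circle action on each piece; this does not change the models.

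Consider a piece $\pi\colon Z\to M$, and let $f$ be the vector field generating the action. We have $-\iota_f\eta=\pi^*a'$, where $a'$ is a closed $1$-form that represents $\alpha(w)$ and is constant near $\partial M$. There is a nowhere vanishing closed form $a$ in the same class that equals $a'$ near $\partial M$. Indeed, isotope a fibration so that it is linear on the boundary tori and independent of $r$ nearby, and add to its differential that of a suitable function of $r$.

Write $a-a'=dh$, with $h$ locally constant near $\partial M$. Let $\theta$ be an invariant $1$-form on $Z$ with $\theta(f)=1$ that is closed near $\partial Z$. Replacing $\eta$ by $\eta+d(h\theta)$ changes nothing near $\partial Z$ and achieves $-\iota_f\eta=\pi^*a$.

Through every interior point of $M$ passes a closed curve in the interior transverse to $\ker a$. Let $\sigma$ be a sum of Thom forms of thin tubular neighborhoods of finitely many such curves. It is closed and vanishes near $\partial M$. The form $\eta\wedge\pi^*\sigma$ equals $\theta\wedge\pi^*(a\wedge\sigma)$ up to a fixed sign. So we can choose and orient the curves so that $\eta\wedge\pi^*\sigma\geq0$ everywhere, with strict inequality outside an open collar on which $\eta^2>0$. Since $\sigma^2=0$,
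\[(\eta+K\pi^*\sigma)^2=\eta^2+2K\,\eta\wedge\pi^*\sigma>0\]
for large $K$. These forms on the pieces fit together to a symplectic form on $\wti X$.
\end{proof}

\subsection{Building finite covers}

We describe covers by the frequencies with which their pieces are glued. A \emph{state} at $v$ is a class $\alpha$ on a finite cover of $M_v$. Suppose that each vertex is given a finite list of states with positive rational probabilities. Different entries of a list count as different states, even if their classes agree. For $e\ni v$, choosing first a state and then one of its boundary tori $x$ over $e$ defines a finite probability space. A \emph{coupling} along $e$ is a rational joint distribution whose marginals are the two spaces at the ends of $e$. We write $x'$ for the torus at the other end.

\begin{proposition}\label{prop:glue}
Suppose that couplings are given along all edges, such that
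\begin{itemize}
\item[(C1)] $s(x)+s(x')=0$ with probability one;
\item[(C2)] every state $\alpha$ at every vertex $v$ satisfies
\[\gamma_v(\alpha)=\sum_{e\ni v}\frac1{b_e}\,\E[\,p(x')\mid\alpha\,].\]
\end{itemize}
Then there are a finite, possibly disconnected cover $\wti X$ of $X$ and $w\in H^2(\wti X)$ such that, on each piece over $X_v$, the class $\alpha(w)$ is the pull-back of a state at $v$. Each value of $(p(x),p(x'))$ of positive probability occurs on some $3$-torus.
\end{proposition}

\begin{proof}
Fix a state $\alpha$ at $v$. By Lemma \ref{lem:split} we can pull it back to a cover $M_\alpha$ and label each boundary torus $y$ of $M_\alpha$ with a number $q(y)$, as follows. Over each original torus $x$ the labels are distributed like $p(x')$ conditioned on $(\alpha,x)$. Then (C2) says that
\begin{equation}\label{eq:q}
\gamma_v(\alpha)=\sum_{e\ni v}\E_e[q]/b_e .
\end{equation}

Let $X_\alpha$ be the pull-back of $X_v$ to $M_\alpha$. As $H^3(M_\alpha)=0$, there is a $w_\alpha\in H^2(X_\alpha)$ with fiber integral $\alpha$. Evaluating it on the transfer of \eqref{eq:gamma} shows that its boundary values $w_\alpha(t_e\wedge f_u)$ satisfy \eqref{eq:q} in place of $q$. The image of $H^2(M_\alpha)\to H^2(\partial M_\alpha)$ consists of all classes with total integral zero. So by adding a class from $M_\alpha$ we can make these boundary values equal to $q$.

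Each boundary component of $X_\alpha$ over $T_e$ now carries an element of $H^2(T_e)$. By \eqref{eq:coords} and (C1), these elements have the same distribution at the two ends of $e$, when components are weighted by degree and by the probability of their state.

There is a finite regular cover $X'\to X$ whose pieces over $X_v$ factor through all $X_\alpha$ at $v$. To see this, let $\Lambda_v\subset\pi_1(X_v)$ be a finite index normal subgroup contained in all $\pi_1(X_\alpha)$. By \cite{WZ10} there is a finite index characteristic subgroup $K\subset\pi_1(Y)$ with $K\cap\pi_1(Y_v)\subset\Lambda_v$ for all $v$. Choose $z_v\in\Lambda_v$ with $dt(z_v)\ne0$. Then $K\rtimes\langle z_v\rangle$ has finite index in $\pi_1(X)$ and meets $\pi_1(X_v)$ inside $\Lambda_v$. Intersect the normal cores of these subgroups.

Let $X'_v$ be a piece of $X'$ over $X_v$, of degree $D_v$. By regularity, all boundary components of $X'_v$ and $X'_u$ over $T_e$ are isomorphic to one cover $T'_e$. For a sufficiently divisible $n$, take $n\,\mathrm{Prob}(\alpha)/D_v$ copies of $X'_v$ carrying the pull-back of $w_\alpha$, for each state $\alpha$. The number of boundary components over $T_e$ that carry a given $\xi\in H^2(T_e)$ is $n\,\mathrm{Prob}(\xi)/\deg T'_e$ on either side. Glue them in pairs by isomorphisms of covers. The result is a finite cover of $X$, and Mayer--Vietoris provides $w$.
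\end{proof}

\subsection{The proof of Lemma \ref{lem:multi}\,(2)}\label{sec:indef}

After passing to a cover, $Y=N$ satisfies (a), and the exponents $n_e$ still take both signs. We apply the above to $X=N\times S^1$, with every $t_e$ equal to the class $t$ of the second factor. By \eqref{eq:twist} and \eqref{eq:gamma},
\[b_e=n_e,\qquad \gamma_v=k_vt,\qquad k_v=\sum_{e\ni v}1/n_e .\]
All states will be multiples of $dt$ on $M_v$, so (C1) is automatic. It suffices to satisfy (C2) in such a way that $p(x)=0\neq p(x')$ has positive probability along some edge. Indeed, the relevant component of $\wti X$ is then covered by a product $\wti N\times S^1$, and $c\mapsto w(t\wedge c)$ is the desired class on $\wti N$.

If some $k_v$ is zero, take the equally likely states $\pm dt$ at $v$, the zero state elsewhere, and independent couplings. So assume that all $k_v\ne0$. For real numbers $c=(c_e)$, let $L(c)$ be the symmetric matrix given by
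\[(L(c)a)_v=k_va_v-\sum_{e=vu}c_ea_u/n_e .\]
The kernel of $L(\mathbf 1)$ contains the constant vectors. If it is larger, it contains a non-zero rational vector $a$ with a zero entry, and the single states $a_v\,dt$ will do.

Otherwise $0$ is a simple eigenvalue of $L(\mathbf 1)$. For small $d$, the matrix $L(\mathbf 1-d)$ has a nearby simple eigenvalue
\[\frac2{|V(\Gamma)|}\sum_e d_e/n_e+O(|d|^2),\]
with a positive eigenvector. This eigenvalue takes both signs on the set of small $d$ with positive entries, so it vanishes at such a $d$. We obtain $a_v>0$ and $0<c_e<1$ with $L(c)a=0$. Replace $a$ and $c$ by close rational approximations, and define rational numbers $\pi_v$, close to $1$, by
\[\pi_vk_va_v=\sum_{e=vu}c_ea_u/n_e .\]
We may assume that $c_e<\pi_v<2$ whenever $e\ni v$.

Use the states $\iota_va_v\,dt$, where $\iota_v=\pm1$ with probability $\pi_v/4$ each, and $\iota_v=0$ otherwise. Along $e=vu$, with probability $c_e/2$ let $\iota_v=\iota_u$ be a common uniform sign. Otherwise choose $\iota_v$ and $\iota_u$ independently, with the symmetric distributions that produce the correct marginals. Then $\E[\iota_u\mid\iota_v]=c_e\iota_v/\pi_v$, which gives (C2). The event $\iota_v=0\ne\iota_u$ has positive probability. \qed

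\subsection{Spreading a class from one vertex}

We return to Theorem \ref{thm:main}. Fix a vertex $o$ of $\Gamma$. The next lemma moves the whole problem to $M_o$.

\begin{lemma}\label{lem:spread}
For rational $\eps>0$ there are rational numbers $r_e=O(\eps)$, indexed by the edges at $o$, such that the following holds for small $\eps$. Let $\zeta$ be a class on a finite cover of $M_o$. Assume that $\zeta$ has $s\equiv0$, or that all $\varphi_v$ are multitwists. For each $e\ni o$, let $g_e$ be a function from the tori over $e$ to $[-1,1]\cap\Q$ that vanishes where $s\neq0$. Suppose that
\begin{equation}\label{eq:root}
\E_e[g_e\,p]=r_e\ \text{ for all }e\ni o,\qquad \gamma_o(\zeta)=\eps\sum_{e\ni o}\E_e[g_e]/b_e .
\end{equation}
Then a finite cover of $X$ has a class $w$ such that $\alpha(w)=\pm\zeta$ on the pieces over $X_o$, and $\alpha(w)$ is fibered on all other pieces. If $s\equiv0$, then on the other pieces $\alpha(w)$ is a non-zero multiple of $dt$.
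\end{lemma}

\begin{proof}
Choose a spanning tree of $\Gamma$ that contains all edges at $o$. For $v\ne o$ let $v^-$ be its parent, and let $b(v)$ be the number $b_e$ of the edge $vv^-$. Put $a_v=\eps^{d(v)}$, where $d(v)$ is the distance from $o$ in the tree. Starting from the leaves, define
\[r_v=b(v)\Big(k_va_v-\sum_{u^-=v}\frac{c_ua_u}{b(u)}\Big),\qquad\text{and}\qquad c_v=\frac{r_v}{a_{v^-}}\ \text{ if }v^-\ne o .\]
By induction $r_v=O(a_v)$ and $c_v=O(\eps)$. For $e=ov$ put $r_e=r_v$.

Take the states $\sigma\zeta$ at $o$ and $\iota_va_v\,dt$ at $v\neq o$, where $\sigma$ and $\iota_v$ are uniform signs. We specify the couplings by their densities with respect to the independent coupling:
\[
\begin{cases}
1+\sigma\iota_vg_e(x)&\text{along }e=ov,\\
1+c_v\iota_v\iota_{v^-}&\text{along }vv^-\text{ with }v^-\neq o,\\
1&\text{along the edges outside the tree.}
\end{cases}
\]
At $v\ne o$, the conditional expectation in (C2) is $\iota_vr_v$ for the edge to the parent, $\iota_vc_ua_u$ for the edge to a child $u$, and zero for the other edges. So (C2) is the definition of $r_v$. At $o$, the expectation for the edge $e$ is $\sigma\eps\E_e[g_e]$, so (C2) is the second equation in \eqref{eq:root}. If $s\equiv0$, then (C1) holds too, and Proposition \ref{prop:glue} finishes the proof.

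Now let all $\varphi_v$ be multitwists, and let $e=ov$. The distribution of $-\sigma s(x)$ is symmetric. By Lemma \ref{lem:split}, a cover of $M_v$ has a class of average zero that vanishes on all Seifert fibers, whose values of $s$ over $e$ have this distribution, and whose other values of $s$ are zero. Add it to both states at $v$. The states remain fibered, and neither $p$ nor $\gamma_v$ changes.

Since $g_e$ vanishes where $s\ne0$, the variable $\sigma s(x)$ is independent of $\iota_v$. So we obtain a coupling along $e$ by choosing $x'$ at random subject to $s(x')=-\sigma s(x)$. Along the other edges at $v$ we choose the boundary torus independently of everything else. Now (C1) and (C2) hold.
\end{proof}

Call $\zeta$ \emph{flexible} if $\gamma_o(\zeta)=0$ and, for each $e\ni o$, the function $p$ takes at least two values on the tori over $e$ with $s=0$. On these tori the functions $1$ and $p$ are then linearly independent. So $\E_e[g_e]$ and $\E_e[g_ep]$ can be given any sufficiently small rational values. It follows that, for flexible $\zeta$ and small $\eps$, the equations \eqref{eq:root} can be solved for $\zeta$. They can also be solved for $\zeta+\eps^2dt$, where the required values are again $O(\eps)$.

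\subsection{The case without pseudo-Anosov pieces}\label{sec:noPA}

Suppose that all $\varphi_v$ are multitwists. By Proposition \ref{prop:symp} and Lemma \ref{lem:spread}, it is enough to find a vertex $o$ and a fibered class on a cover of $M_o$ for which \eqref{eq:root} can be solved.

\smallskip\noindent\emph{Case 1: some $\varphi_o$ has a reducing curve.}
Let $e\ni o$, and let $F$ be the subsurface of $\Sigma_o$ that contains $\mu_e$. By (c) there is at least one other subsurface. Take the double cover of $\Sigma_o$ dual to a union of non-separating curves, one in each subsurface other than $F$. Consider the corresponding standard double cover of $M_o$.

Prescribe the values $1$ and $-1$ on the Seifert fibers of the two lifts of $F\times S^1$, and $0$ on all other Seifert fibers. This determines a class on each JSJ torus, since the two adjacent fibers form a basis of its homology. Such boundary data extend over a piece $\Sigma'\times S^1$ exactly when their values on the circles of $\partial\Sigma'$ sum to zero. For the two lifts of $F$ we achieve this by choosing the value on the lift of $\mu_e$. Every other $\Sigma'$ is preserved by the deck involution, which negates the data. There the sum vanishes if we put $s=0$ on the lifts of $\partial\Sigma_o$.

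The data therefore come from a class $\zeta_e$, which we may take to be anti-invariant under the deck involution. It has average zero, and $p=\pm1$ on the two tori over $e$.

A generic combination of the $\zeta_e$, on a common standard cover, has average zero and non-constant $p$ over every $e\ni o$. By Lemma \ref{lem:split} with $r=2$, we can add a class to it so that $s=0$ on one of the two preimages of each boundary torus. The resulting class $\zeta$ is flexible. For small $\eps>0$ the class $\zeta+\eps^2dt$ is non-zero on all Seifert fibers, hence fibered. This settles Case 1.

\smallskip\noindent\emph{Case 2: no $\varphi_v$ has a reducing curve.}
Now $M_v=\Sigma_v\times S^1$. Write $\gamma_v=k_vt+\delta_v$, where $t$ is the circle factor and $\delta_v\in H_1(\Sigma_v)$.

Suppose that some $\delta_o$ is non-zero. Choose $\psi\in H^1(\Sigma_o)$ with $\psi(\delta_o)\ne0$, and view it as a class on $M_o$. Using Lemma \ref{lem:split} with $r=2$, modify $\psi$ in a double cover so that $s=0$ on one of the two tori over each $e$. We still have $p\equiv0$ and $\gamma_o(\psi)\neq0$. Let $g_e$ be $2r_e$ on that torus and $0$ on the other. For every $\tau\in\Q$ the class $dt+\tau\psi$ is fibered and satisfies the first equation in \eqref{eq:root}. One value of $\tau$ satisfies the second.

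It remains to show that the monodromy has finite order if all $\delta_v$ vanish. Take a generic section of the line bundle associated with $X_v\to M_v$ that has no zeros on $\partial M_v$. By \eqref{eq:gamma}, its zero locus represents $\pm\gamma_v$ modulo classes from $\partial M_v$. So for a closed curve $c$ in the interior of $\Sigma_v$, the Euler class of $X_v$ takes the value $\pm c\cdot\delta_v=0$ on $c\times S^1$. Hence the bundle is trivial, and $X_v=\Sigma_v\times T^2$.

In these coordinates write $t_e=t+c_ef_v$ and $f_u=b_e\mu_e+d_ef_v$. Then \eqref{eq:gamma} gives $\delta_v=-\sum_ec_e\mu_e$. The only relation among the $\mu_e$ is $\sum_e\mu_e=0$, so $c_e$ is the same for all $e\ni v$. Choose $n>0$ such that all $nt_e$ are integral. For each $v$, the elements $nt_e$ with $e\ni v$ are then one and the same central element of $\pi_1(X_v)$. In the graph of groups they define a central element $z\in\pi_1(X)$ with $dt(z)\neq0$.

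Let $Y_0$ be the fiber we started with, before passing to covers. Conjugation by $z$ is an automorphism of $\pi_1(Y_0)$ that represents a non-zero power of the original monodromy. It is the identity on a finite index normal subgroup. That subgroup has trivial centralizer, because $Y_0$ is not finitely covered by a Seifert fibered space. So the automorphism is the identity. By Waldhausen's theorem \cite{Wa68} the monodromy has finite order, a contradiction.

\subsection{The case with a pseudo-Anosov piece}

Now suppose that $\varphi_o$ has a pseudo-Anosov piece. We use the notation $H(\cdot)$ of Proposition \ref{prop:cross}, with the slopes $\mu_e$. Thus $H$ consists of the classes with $s\equiv0$, and $dt\in H(M_o)$.

Take a standard cover of $M_o$ in which all boundary circles of the fiber cover those of $\Sigma_o$ with degree at least three. Fill it along the lifts of the $\mu_e$ to get a closed mapping torus $N$. The reducing curves stay essential, because the subsurfaces have positive genus. The invariant foliations of a pseudo-Anosov piece have at least three prongs at each filled puncture. So the monodromy of $N$ still has a pseudo-Anosov piece, and $N$ is not a graph manifold.

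A finite cover $\wti N$ of $N$ restricts to a finite cover $\wti M$ of $M_o$, and $H^1(\wti N)=H(\wti M)$. Let $\gamma\in H_1(M_o)$ satisfy $dt(\gamma)\ne0$. Its transfer is non-zero in $H_1(N)$, so Lemma \ref{lem:graph} gives:
\begin{equation}\label{eq:relpair}
\parbox{0.8\textwidth}{some finite cover $\wti M$ of $M_o$ has a connected surface $S$ and a primitive class $\alpha$, both in $H(\wti M)$, that satisfy \eqref{eq:pair}.}
\end{equation}

\begin{claim1}
Some finite cover of $M_o$ has a flexible class $\rho$ with $s\equiv0$.
\end{claim1}

Fix $e\ni o$. Suppose that $p$ is constant over $e$ for every class with $s\equiv0$ on every finite cover. Apply \eqref{eq:relpair} to $\gamma=t_e$, for which $\gamma(\cdot)=\E_e[p]$. Then $\alpha$ vanishes on all tori over $e$. So these tori, like $S$, lift to the infinite cyclic cover defined by $\alpha$. In a large finite cyclic cover, some lift $S_1$ of $S$ therefore misses some torus over $e$. The class $[S_1]$ has $p=0$ on that torus, while $\E_e[p]=\gamma(S_1)\ne0$. This is a contradiction.

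So for each $e$ there is a class with $s\equiv0$ and non-constant $p$ over $e$. Take a generic combination of these classes and subtract its average. This proves Claim 1.

\smallskip
If $k_o=0$, then $dt$ plus a small multiple of $\rho$ is flexible and fibered. In this case Lemma \ref{lem:spread} and Proposition \ref{prop:symp} finish the proof. From now on assume that $k_o\ne0$.

Applying Lemma \ref{lem:spread} to $\rho$ gives a finite cover $X_1$ and a class $w_1$. Here $\alpha(w_1)=\pm\rho$ over $X_o$, and $\alpha(w_1)$ is a non-zero multiple of $dt$ elsewhere. We may assume that $\rho$ is defined on a regular cover $M_\rho$ of $M_o$. Let $\mathcal R\subset H(M_\rho)$ be the finite set of deck translates of $\pm\rho$.

By \eqref{eq:relpair} for $\gamma=\gamma_o$ and Theorem \ref{thm:agol}, we can apply Proposition \ref{prop:cross}. We obtain a cover $M'$ of $M_\rho$, a cone $C\subset H(M')$ with interior point $\alpha_0$, where $\gamma_o(\alpha_0)=0$, and a class $\beta$ on a cover $M''$ of $M'$. The class $\beta$ need not have $s\equiv0$. The next two claims let the neighbors of $o$ match its values of $s$.

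\begin{claim2}
Let $e=ou$. A finite cover of $M_u$ has a class $\beta_e$ of average zero with the following properties. Over $e$, the function $s$ is nowhere zero and is distributed symmetrically about $0$. Over all other edges, $s=0$.
\end{claim2}

Take the cover of $M_u$ given by Lemma \ref{lem:split} with $r=2$. It has two tori $x_1,x_2$ over $e$. The deck involution of its fiber commutes with the lifted monodromy. It thus induces an automorphism $j$ over $M_u$ that exchanges $x_1$ and $x_2$.

Fill all boundary tori except $x_1$ along the boundary slopes of the fiber. The result is the mapping torus of a surface of positive genus with one boundary circle. By Theorem \ref{thm:agol}\,(1), it has a finite regular cover in which one lift of this circle, and hence every lift, is non-zero in homology. A generic class $\beta_1$ is non-zero on all these lifts. Restricted to the unfilled manifold, $\beta_1$ has $s\ne0$ over $x_1$ and $s=0$ elsewhere. Then $\beta_e=\beta_1-j^*\beta_1$ proves Claim 2.

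\begin{claim3}
For every rational $\eps>0$ there are a finite cover $X_2$ of $X$ and $w_2\in H^2(X_2)$ such that, on each piece, $\alpha(w_2)$ has the form
\[
\begin{cases}
\pm(\alpha_0+\eps\tau\,dt+\eps\lambda\beta)&\text{over }X_o,\\
\eps\kappa\beta_e&\text{over }X_u,\text{ where }e=ou,\\
0&\text{elsewhere.}
\end{cases}
\]
Here $\tau$, $\kappa$ and $\lambda>0$ range over finite sets that do not depend on $\eps$.
\end{claim3}

For the classes $\beta$ and $\beta_e$, write $s_\beta$ and $s_e$ for the function $s$. Let $l=(l_e)_{e\ni o}$ be independent positive random variables, with $l_e$ distributed like $|s_e|$ over $e$. Put $\lambda=\prod_el_e$, and let $\sigma$ be an independent uniform sign. The states at $o$ are indexed by $(\sigma,l)$. They are the classes
\[\sigma(\alpha_0+\eps\tau_l\,dt+\eps\lambda\beta)\]
on $M''$, where the numbers $\tau_l$ are chosen below.

For $e=ou$, the states at $u$ are indexed by independent triples $(x,l^e,\iota)$. Here $x$ is a random boundary torus of $M''$ over $e$, $l^e=(l_{e'})_{e'\neq e}$, and $\iota$ is a uniform sign. The state is
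\[\iota\,\eps\,s_\beta(x)\,(\lambda/l_e)\,\beta_e .\]
Note that $\lambda/l_e$ depends only on $l^e$. All other vertices get the zero state, and edges not at $o$ get the independent coupling.

Along $e=ou$ we choose $\sigma,l,x,\iota$ independently. They determine a state and a torus at $o$, and a state at $u$. We then choose the torus $x'$ at random subject to
\[s_e(x')=-\iota\sigma l_e .\]
Given $(x,l^e,\iota)$, the right-hand side has the distribution of $s_e$, by the symmetry in Claim 2. So this is a coupling. The values of $s$ at $x$ and $x'$ are $\sigma\eps\lambda s_\beta(x)$ and its negative. Along all other edges $s=0$. Thus (C1) holds.

At a vertex other than $o$, both sides of (C2) vanish. This is because each $\beta_e$ has average zero, and because the value of $p$ on the side of $o$ is odd in $\sigma$, which is independent of $(x,l,\iota)$.

To check (C2) at $o$, let $P_e(y)$ be the mean of $p$ for the class $\beta_e$, taken over the tori over $e$ with $s_e=y$. Averaging over $x$ and $\iota$ gives
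\[\E[\,p(x')\mid\sigma,l\,]=\sigma\eps\,\frac{\lambda}{l_e}\,\E_e[s_\beta]\,\frac{P_e(-l_e)-P_e(l_e)}2 .\]
The left-hand side of (C2) is $\sigma\eps(\tau_lk_o+\lambda\gamma_o(\beta))$. Since $k_o\neq0$, there is a unique $\tau_l$ for which (C2) holds, and it depends on neither $\sigma$ nor $\eps$. Proposition \ref{prop:glue} now proves Claim 3.

\smallskip
We can now finish. Fix a rational $\delta>0$ such that $\alpha_0+\delta\mathcal R$ lies in the interior of $C$. On a connected common finite cover of components of $X_1$ and $X_2$, consider
\[w=w_2+\delta w_1 .\]
The base of a piece over $X_o$ maps to $M_\rho$ in two ways, one through $X_1$ and one through $M''$. As $M_\rho$ is regular over $M_o$, these maps differ by a deck transformation. So on such a piece
\[\alpha(w)=\pm\big((\alpha_0+\delta\rho'+\eps\tau\,dt)+\eps\lambda\beta\big)\qquad\text{with }\rho'\in\mathcal R .\]
For small $\eps$ the inner parenthesis lies in $C$, and then $\alpha(w)$ is fibered by Proposition \ref{prop:cross}.

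On any other piece, $\alpha(w)$ is $\delta a\,dt$ or $\delta a\,dt+\eps\kappa\beta_e$. Here $a\ne0$ and $\kappa$ lie in finite sets that do not depend on $\eps$. These classes are fibered for small $\eps$, by openness in the fixed covers on which the $\beta_e$ are defined. By Proposition \ref{prop:symp} the common cover is symplectic. This completes the proof of Theorem \ref{thm:main}. \qed

\begin{thebibliography}{AFW12}

\bibitem[Ag08]{Ag08} I. Agol, {\em Criteria for virtual fibering}, J. Topol. 1 (2008), 269--284.

\bibitem[Ag13]{Ag13} I. Agol, {\em The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013), 1045--1087.

\bibitem[AFW12]{AFW12} M. Aschenbrenner, S. Friedl and H. Wilton, {\em 3-manifold groups}, arXiv:1205.0202. (The numbering is that of the preprint, as quoted in \cite{BF}.)

\bibitem[BF]{BF} R. \.{I}. Baykur and S. Friedl, {\em Virtually symplectic fibered $4$-manifolds}, arXiv:1210.4983.

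\bibitem[BS05]{BS05} S. Buyalo and P. Svetlov, {\em Topological and geometric properties of graph-manifolds}, St. Petersburg Math. J. 16 (2005), 297--340.

\bibitem[Ce68]{Ce68} J. Cerf, {\em Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. 53, Springer, 1968.

\bibitem[EN85]{EN85} D. Eisenbud and W. Neumann, {\em Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Stud. 110, Princeton Univ. Press, 1985.

\bibitem[FK14]{FK14} S. Friedl and T. Kitayama, {\em The virtual fibering theorem for $3$-manifolds}, Enseign. Math. 60 (2014), 79--107.

\bibitem[FV11]{FV11} S. Friedl and S. Vidussi, {\em Twisted Alexander polynomials detect fibered 3-manifolds}, Ann. of Math. 173 (2011), 1587--1643.

\bibitem[FV12]{FV12} S. Friedl and S. Vidussi, {\em Construction of symplectic structures on $4$-manifolds with a free circle action}, Proc. Roy. Soc. Edinburgh Sect. A 142 (2012), 359--370.

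\bibitem[FV13]{FV13} S. Friedl and S. Vidussi, {\em A vanishing theorem for twisted Alexander polynomials with applications to symplectic 4-manifolds}, J. Eur. Math. Soc. 15 (2013), 2027--2041.

\bibitem[Ga83]{Ga83} D. Gabai, {\em Foliations and the topology of 3-manifolds}, J. Differential Geom. 18 (1983), 445--503.

\bibitem[Ge92]{Ge92} H. Geiges, {\em Symplectic structures on $T^2$-bundles over $T^2$}, Duke Math. J. 67 (1992), 539--555.

\bibitem[He76]{He76} J. Hempel, {\em 3-manifolds}, Ann. of Math. Stud. 86, Princeton Univ. Press, 1976.

\bibitem[LN14]{LN14} T.-J. Li and Y. Ni, {\em Virtual Betti numbers and virtual symplecticity of 4-dimensional mapping tori}, Math. Z. 277 (2014), 195--208; arXiv:1211.4245.

\bibitem[Li13]{Li13} Y. Liu, {\em Virtual cubulation of nonpositively curved graph manifolds}, J. Topol. 6 (2013), 793--822.

\bibitem[Ne97]{Ne97} W. Neumann, {\em Commensurability and virtual fibration for graph manifolds}, Topology 36 (1997), 355--378.

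\bibitem[Ni17]{Ni17} Y. Ni, {\em Virtual Betti numbers and virtual symplecticity of 4-dimensional mapping tori, II}, Sci. China Math. 60 (2017), 1591--1598.

\bibitem[PW14a]{PW14a} P. Przytycki and D. Wise, {\em Separability of embedded surfaces in 3-manifolds}, Compos. Math. 150 (2014), 1623--1630.

\bibitem[PW14b]{PW14b} P. Przytycki and D. Wise, {\em Graph manifolds with boundary are virtually special}, J. Topol. 7 (2014), 419--435.

\bibitem[PW18]{PW18} P. Przytycki and D. Wise, {\em Mixed 3-manifolds are virtually special}, J. Amer. Math. Soc. 31 (2018), 319--347.

\bibitem[Th76]{Th76} W. Thurston, {\em Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. 55 (1976), 467--468.

\bibitem[Th86]{Th86} W. Thurston, {\em A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. 59 (1986), no. 339, 99--130.

\bibitem[Wal05]{Wal05} R. Walczak, {\em Existence of symplectic structures on torus bundles over surfaces}, Ann. Global Anal. Geom. 28 (2005), 211--231.

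\bibitem[Wa67]{Wa67} F. Waldhausen, {\em Eine Klasse von 3-dimensionalen Mannigfaltigkeiten I, II}, Invent. Math. 3 (1967), 308--333, and 4 (1967), 87--117.

\bibitem[Wa68]{Wa68} F. Waldhausen, {\em On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. 87 (1968), 56--88.

\bibitem[WY97]{WY97} S. Wang and F. Yu, {\em Graph manifolds with non-empty boundary are covered by surface bundles}, Math. Proc. Cambridge Philos. Soc. 122 (1997), 447--455.

\bibitem[WZ10]{WZ10} H. Wilton and P. Zalesskii, {\em Profinite properties of graph manifolds}, Geom. Dedicata 147 (2010), 29--45.

\bibitem[Wi21]{Wi21} D. Wise, {\em The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, Princeton Univ. Press, 2021.

\end{thebibliography}
\end{document}
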